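# Quantum Weakest Pre-expectations under Nondeterminism: Complete Operator Certificates for Rewards and Termination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehnen, Unruh and Katoen showed that the expected reward of a quantum while-program is given by a possibly unbounded operator, its weakest pre-expectation. We extend their theorem to programs with nondeterministic choice, resolved by a scheduler that holds the environment of the program. The worst-case expected reward is then not an operator. We prove that it is the attained minimum over the operators derivable in a calculus with one invariant per loop. Finite dimension, boundedness and termination are not assumed. For classical schedulers the corresponding statement is false. We also give complete proof rules for almost sure termination and, for choice-free programs, for exact lower bounds.

## 1 Introduction

Deductive verification of quantum programs describes expected outcomes by operators. Gehnen, Unruh and Katoen [1] removed the requirement that these operators be bounded. Their main theorem states that for every program $S$ with rewards and every post-expectation $B$, one expectation $wp⟦S⟧(B)$ gives the expected reward plus the expected final value of $B$. For a loop it is an infinite supremum, and Park induction bounds it from above. They leave nondeterminism as future work.

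Nondeterminism is the usual way to model unknown noise. Consider the one-sided quantum walk of [1], with two opportunities for a phase error in each iteration:

$$
\begin{aligned}
&\textbf{while } q\neq 0 \textbf{ do } \{\ \textbf{reward}(1);\ N;\ N;\ c:=Hc;\ qc:=\mathrm{Sh}\,qc\ \},\\
&\text{where } N=(\textbf{skip}\ \square\ c:=Zc).
\end{aligned}\tag{1}
$$

Here $\square$ is nondeterministic choice, $\mathrm{Sh}|k,0\rangle=|k-1,0\rangle$ and $\mathrm{Sh}|k,1\rangle=|k,1\rangle$. It is easy to see that an operator invariant bounds the number of iterations. The question is whether the best invariant is exact. We show that it is, for every program, if the errors may be controlled coherently by the environment. For (1), the worst case from $|n,0\rangle$ is exactly $(4+2\sqrt2)n$ expected iterations.

The results are the following.

- **Weakest pre-expectations with nondeterminism** (Theorem 5.2). An expectation bounds the worst-case reward if and only if it is derivable. On every input, some derivable expectation attains the worst-case reward. Without choice, the least derivable expectation is the $wp$ of [1].
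- **Exact lower bounds** (Theorem 6.1). For choice-free programs, every true finite lower bound is certified by two operators per location. This includes the exact value.
- **Almost sure termination** (Theorems 7.2 and 7.3). One operator per location is a complete certificate. A choice-free loop with terminating body terminates almost surely on all inputs if and only if an observable with discrete spectrum strictly decreases.
- **Limits** (Section 8). Completeness fails for classical schedulers, and the finiteness condition of the lower-bound rule cannot be replaced by a dense domain.

### Challenges

In the probabilistic setting, completeness of Park induction is immediate, because the worst-case reward is itself an invariant. In the quantum setting it is not linear in the state, so it is not an expectation. An invariant has to be found by duality, in an infinite-dimensional cone without interior points and with infinite values. Algebraic separation gives only a discontinuous functional, which must then be turned into an operator without destroying invariance.

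### Related Work

Quantum weakest preconditions go back to [2, 3], and finite-dimensional runtime observables to [4]. Unbounded assertions appear in [1, 5, 6]. Yu et al. [6] prove relative completeness for upper bounds and also treat continuous measurement outcomes, which we do not. Yu, Gao and Zhou [7] obtain termination probabilities and moments from the asymptotics of a one-parameter family of predicates. The languages of [1, 5, 6, 7] have no nondeterministic choice.

Nondeterministic quantum programs with classical schedulers are studied in [8, 9, 10]. Closest to our calculus are the linear ranking supermartingales of Li and Ying [9], which are a sound operator certificate. Feng and Xu [10] obtain completeness with sets of bounded predicates and without rewards.

Semidefinite duality for agents that hold a purification is known from quantum games with finitely many rounds [11]. Belovs and Yolcu [12] (see also [13]) identify the adversary bound with Las Vegas query complexity. Our schedulers, and the cancellation of a catalyst in our main proof, follow their ideas. Saldi et al. [14] give semidefinite programs for discounted quantum decision processes. Our proof also uses Willems' required supply [15] and Simon's regular part of a form [16].

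For probabilistic programs, Hark et al. [18] characterize inductive lower bounds by uniform integrability. Majumdar and Sathiyanarayana [19] give complete termination rules, whose exact lower bounds need a sequence of certificates. Kura, Unno and Tsukada [20] certify exact lower bounds in a single proof and point out that their rule is incomplete. Theorem 6.1 weakens their ranking condition to a complete one, also for countable Markov chains. Theorem 7.3 is a quantum analogue of Foster's recurrence criterion and its converse [21].

### Outline

Sections 2 and 3 cover forms and expectations. Section 4 defines programs and schedulers, and Section 5 contains the main theorem. Sections 6 and 7 treat lower bounds and termination. Section 8 gives examples. The longer proofs are in the appendices.

## 2 Preliminaries

Let $\mathcal H$ be a separable Hilbert space and $\mathcal T_+$ its cone of positive trace class operators, with the trace norm. We set $0\cdot\infty=0$. A map on a convex cone is *linear* if it is additive and commutes with scalars $c\ge0$. Linear trace non-increasing maps on $\mathcal T_+$ are continuous. We abbreviate "lower semicontinuous" to lsc.

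A positive quadratic form is given the value $\infty$ outside its domain, which need not be dense. We use three standard facts.

**(F1)** A function $q:\mathcal H\to[0,\infty]$ is a closed positive form if and only if it is lsc, satisfies $q(c\psi)=|c|^2q(\psi)$, and satisfies the parallelogram law. This combines the Jordan–von Neumann theorem with [22, Prop. 10.1].

**(F2)** Closed positive forms correspond to positive self-adjoint operators on closed subspaces [22, Ch. 10]. Each such form $A$ is the increasing supremum of its bounded spectral truncations $\min(A,m)$. The truncation acts as $m$ on the orthogonal complement of the domain.

**(F3)** If $c_n\ge0$ and $\sum_n c_n<\infty$, there is a strictly increasing sequence $1\le g_n\to\infty$ with $\sum_n g_nc_n<\infty$. Indeed, choose $n_1<n_2<\cdots$ with $\sum_{n\ge n_k}c_n\le2^{-k}$, and put $g_n=2-2^{-n}+\#\{k:n_k\le n\}$.

## 3 Expectations

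As in [1], an *expectation* $A$ is a closed positive form $A[\cdot]$, identified with its operator. Its expectation value, written $\mathbb E_A(\rho)$ in [1], is

$$A(\rho)=\sup_m \operatorname{tr}(\min(A,m)\rho)=\sum_jA[\psi_j]\qquad\text{for }\rho=\sum_j|\psi_j\rangle\langle\psi_j|.$$

This is a linear lsc functional on $\mathcal T_+$. The order $\sqsubseteq$ and sums are pointwise, and $M^\dagger AM$ is the form $\psi\mapsto A[M\psi]$. The next lemma is a version of results of Simon [16] and Haagerup [17]. It is proved in Appendix A.

**Lemma 3.1.** For every linear $v:\mathcal T_+\to[0,\infty]$ there is a greatest expectation $v^\flat$ with $v^\flat\le v$. If $v$ is lsc, then $v^\flat=v$.

So the expectations are exactly the linear lsc functionals. In particular, they are closed under countable sums and under composition with linear trace non-increasing maps.

## 4 A Quantum Programming Language with Rewards and Choice

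### 4.1 Systems and Schedulers

Fix a countable set of *locations*. A *configuration* is a family $\alpha=(\alpha_\ell)$ in $\mathcal T_+$ with $\operatorname{tr}\alpha:=\sum_\ell\operatorname{tr}\alpha_\ell<\infty$. Configurations are ordered componentwise. We write $\sigma@\ell$ for the configuration with $\sigma$ at $\ell$ and $0$ elsewhere.

**Definition 4.1.** A *system* is a set of transitions. A transition $t$ consists of a source location $s(t)$, a reward expectation $C_t$, and a linear trace non-increasing map $P_t$ from $\mathcal T_+$ to configurations. A *move* is a step

$$\beta+\sigma@s(t)\ \longrightarrow\ \beta+P_t\sigma\qquad\text{with reward }C_t(\sigma),$$

where $\beta$ is a configuration and $\sigma\in\mathcal T_+$. A *schedule* is a finite sequence of consecutive moves. The *value* $\operatorname{val}(\alpha)$ is the supremum of the total rewards of the schedules starting in $\alpha$.

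The value is monotone and positively homogeneous.

*Remark 1.* For completely positive transitions, moves describe a *quantum scheduler*, which holds a purification of the configuration. By [23], an isometry on its own side can split the joint state into a branch that purifies $\beta$ and a flagged branch that purifies $\sigma@s(t)$. The program executes $t$ on the flagged branch and hands the new environment to the scheduler, while the other branch waits. As in [12], the reward is the expectation value on the executing branch, and it is not recorded by a measurement.

A *classical scheduler* chooses transitions from the history of measurement outcomes. Advancing the unnormalized state of one history is a move. Hence no classical scheduler earns more than $\operatorname{val}$.

An *annotation* $V$ assigns an expectation $V_\ell$ to each location. We put $V(\alpha)=\sum_\ell V_\ell(\alpha_\ell)$. By Lemma 3.1, the composition $VP_t$ is an expectation. We call $V$ *inductive* if

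$$C_t+VP_t\sqsubseteq V_{s(t)}\qquad\text{for all }t.$$

In that case the collected reward plus $V$ never increases along a schedule. Therefore

$$\operatorname{val}\le V\qquad\text{for every inductive }V.\tag{2}$$

A system is *deterministic* if each location is the source of exactly one transition. Its rewards then form an annotation $C$, and its transitions form a single map $P$ on configurations.

**Lemma 4.2.** In a deterministic system, $\operatorname{val}=\sum_{n\ge0}CP^n$.

*Proof.* The right side is inductive, so (2) gives $\le$. For the converse, suppose $\operatorname{val}\ge\sum_{n<N}CP^n$. If $\alpha$ has finite support, moving each $\alpha_\ell$ once earns $C(\alpha)$ and reaches $P\alpha$. This gives the bound for $N+1$ on such $\alpha$, and monotonicity extends it to all $\alpha$. ∎

### 4.2 Syntax and Semantics

We extend the language qrWhile of [1] by choice:

$$S::=(D,R)\mid S_1;S_2\mid\textbf{measure }M[\bar q]:\bar S\mid\textbf{while }M[\bar q]=1\textbf{ do }S\mid S_1\,\square\,S_2 .$$

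An *atom* $(D,R)$ consists of a linear trace non-increasing map $D$ on $\mathcal T_+$ and an expectation $R$. Skip, initialization and unitaries are atoms with $R=0$, and $\textbf{reward}(c)$ is $(\mathrm{id},cI)$. The abstract programs of [1, Sec. 4.1], given by a subchannel and a closed reward form, are atoms as well.

The system $G(S,\ell,\ell')$ with entry $\ell$ and exit $\ell'$ is defined recursively. All other locations are fresh, and unmentioned rewards are $0$.

- An atom gives the transition $\sigma\mapsto D\sigma@\ell'$ from $\ell$, with reward $R$.
- A sequence gives $G(S_1,\ell,\ell_1)\cup G(S_2,\ell_1,\ell')$.
- A measurement gives $\sigma\mapsto\sum_mM_m\sigma M_m^\dagger@\ell_m$ from $\ell$, together with all $G(S_m,\ell_m,\ell')$.
- A loop gives $\sigma\mapsto M_0\sigma M_0^\dagger@\ell'+M_1\sigma M_1^\dagger@\ell_1$ from $\ell$, together with $G(S,\ell_1,\ell)$.
- A choice gives the two transitions $\sigma\mapsto\sigma@\ell_i$ from $\ell$, together with both $G(S_i,\ell_i,\ell')$.

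Given a post-expectation $B$, add to $G(S,\mathrm{in},\mathrm{out})$ a transition from $\mathrm{out}$ with map $0$ and reward $B$. We define $\operatorname{val}_{S,B}(\rho)=\operatorname{val}(\rho@\mathrm{in})$.

## 5 Weakest Pre-Expectations

The value is in general not an expectation. For $\textbf{skip}\ \square\ q:=Xq$ on a qubit and $B=|0\rangle\langle0|$, it is $1/2$ on both $|+\rangle$ and $|-\rangle$, but $1$ on their mixture $I/2$. We therefore replace the single operator of [1] by a set of operators.

### 5.1 Existence of Optimal Invariants

**Theorem 5.1.** Consider any system. Let $\mathcal C$ be a convex cone of configurations containing $0$, and let $a:\mathcal C\to[0,\infty)$ be linear with $\operatorname{val}\le a$ on $\mathcal C$. Then there is an inductive annotation $V$ with $V\le a$ on $\mathcal C$.

*Proof Sketch.* Think of $a$ as the price of an input. The least net price of producing a configuration is sublinear, and it drops by at least the reward in each move. The Hahn–Banach theorem gives a linear functional with the same property. Its regular part from Lemma 3.1 is still inductive. The full proof is in Appendix B.

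### 5.2 WP for Programs with Choice

Table 1 defines a set $WP⟦S⟧(B)$ of expectations.

| Program $S$ | $A\in WP⟦S⟧(B)$ if and only if |
|---|---|
| $(D,R)$ | $A\sqsupseteq R+B\circ D$ |
| $S_1;S_2$ | $A\in WP⟦S_1⟧(A')$ for some $A'\in WP⟦S_2⟧(B)$ |
| $\textbf{measure }M[\bar q]:\bar S$ | $A\sqsupseteq\sum_mM_m^\dagger A_mM_m$ for some $A_m\in WP⟦S_m⟧(B)$ |
| $\textbf{while }M[\bar q]=1\textbf{ do }S'$ | $A\sqsupseteq J\sqsupseteq M_0^\dagger BM_0+M_1^\dagger A'M_1$ for some $J$ and some $A'\in WP⟦S'⟧(J)$ |
| $S_1\,\square\,S_2$ | $A\in WP⟦S_1⟧(B)\cap WP⟦S_2⟧(B)$ |

*Table 1. The pre-expectation calculus. A derivation uses one invariant $J$ per loop.*

**Theorem 5.2 (Main theorem).** Let $S$ be any program and $B$ any expectation.

1. An expectation $A$ lies in $WP⟦S⟧(B)$ if and only if $\operatorname{val}_{S,B}(\rho)\le A(\rho)$ for all $\rho$.
2. For every $\rho\in\mathcal T_+$,
$$\operatorname{val}_{S,B}(\rho)=\min\{A(\rho):A\in WP⟦S⟧(B)\}.$$

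*Proof.* By Lemma B.1, $A\in WP⟦S⟧(B)$ if and only if some inductive annotation has $V_{\mathrm{in}}\sqsubseteq A$. So (2) gives "only if" in (1) and $\le$ in (2).

For "if" in (1), apply Theorem 5.1 to $\mathcal C=\{\rho@\mathrm{in}:A(\rho)<\infty\}$ with $a=A$.

For attainment in (2), suppose first that the value is finite. Apply Theorem 5.1 to the ray through $\rho@\mathrm{in}$ with $a=\operatorname{val}$. If the value is infinite, use the annotation that is $\infty$ on every nonzero state, which is inductive. ∎

On choice-free programs this reduces to the theorem of [1].

**Corollary 5.3.** If $S$ is an atom or a choice-free qrWhile program, then $\operatorname{val}_{S,B}$ is an expectation. It is the least element of $WP⟦S⟧(B)$, and it equals $R+B\circ D$ or $wp⟦S⟧(B)$, respectively.

*Proof.* For atoms, this is the first row of Table 1 together with Theorem 5.2. For qrWhile, structural induction gives $WP⟦S⟧(B)=\{A:A\sqsupseteq wp⟦S⟧(B)\}$. The induction uses that $wp$ is monotone and order-continuous, so that the $wp$ of a loop is the least prefixed point of its characteristic function [1, Sec. 5]. Now apply Theorem 5.2. ∎

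Expected runtimes are obtained as in [1], by inserting $\textbf{reward}(1)$ statements and taking $B=0$. So the next result is a complete criterion for finite worst-case expected runtime.

**Corollary 5.4.** $\operatorname{val}_{S,B}$ is finite on all inputs if and only if $cI\in WP⟦S⟧(B)$ for some $c<\infty$.

*Proof.* If states $\rho_k$ of trace one have values at least $4^k$, then $\sum_k2^{-k}\rho_k$ has infinite value by monotonicity. So a finite value is bounded by a multiple of the trace. Apply Theorem 5.2(1). ∎

## 6 Lower Bounds

The total correctness triples of [1] assert lower bounds on $wp$, which Park induction does not provide. The following rule does so for deterministic systems, and hence for choice-free programs with arbitrarily nested loops.

**Theorem 6.1.** Let $\alpha$ be a configuration of a deterministic system, and let $0\le r<\infty$. Then $\operatorname{val}(\alpha)\ge r$ if and only if there are annotations $X,V$ with $X(\alpha)\ge r$ and $V(\alpha)<\infty$ such that

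- (L1) $X\sqsubseteq C+XP$;
- (L2) $VP\sqsubseteq V+C$;
- (L3) for every $\varepsilon>0$ there is $K\in[0,\infty)$ with $X+K\,VP\sqsubseteq(K+\varepsilon)V+KC$.

If $\operatorname{val}(\alpha)<\infty$, one can take $X=\operatorname{val}$.

Condition (L3) says that $X$ is dominated by the one-step slack in (L2), up to an arbitrarily small multiple of $V$. Only the number $K$ depends on $\varepsilon$. The ranking condition $X+VP\sqsubseteq V$ of [20] implies (L2) and (L3). The case $\dim\mathcal H=1$ is that of countable Markov chains with rewards. The proof is in Appendix C.

## 7 Almost Sure Termination

A quantum scheduler may wait, so we do not define termination by counting its moves. We use a timeout that fires with small probability in an executed step.

**Definition 7.1.** For $0<\delta<1$, form $G_\delta$ from a system $G$ as follows. Set all rewards to $0$. Then add, for each transition $t$, a *watched* copy with the same source, map $(1-\delta)P_t$ and reward $\delta I$. The value $\operatorname{val}_\delta(\alpha)$ of $G_\delta$ is the supremum of the probabilities with which the timeout can be made to fire. We call $G$ *almost surely terminating* (AST) on $\alpha$ if $\operatorname{val}_\delta(\alpha)\to0$ as $\delta\to0$.

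This notion is uniform in the scheduler. It implies termination with probability one under every classical scheduler, because an infinite watched run times out almost surely.

For deterministic systems it is the usual notion. Indeed, $\sum_n\delta(1-\delta)^nIP^n$ is inductive for $G_\delta$. By Lemma 4.2 it is the value of the watched copies alone, so it equals $\operatorname{val}_\delta$. As $\delta\to0$, it tends to the non-termination probability $\lim_n\operatorname{tr}P^n\alpha$.

**Theorem 7.2.** A system is AST on $\alpha$ if and only if there is an annotation $V$ with $V(\alpha)<\infty$ such that

- (T1) $VP_t\sqsubseteq V_{s(t)}$ for all $t$;
- (T2) for every $\varepsilon>0$ there is $K\in[0,\infty)$ with $I+K\,VP_t\sqsubseteq(K+\varepsilon)V_{s(t)}$ for all $t$.

*Proof.* Assume (T1) and (T2), and fix $\varepsilon$. By (T1), the constant $K$ can be enlarged at will. Multiplying (T2) by $\delta=\varepsilon/(K+\varepsilon)$ shows that $\varepsilon V$ is inductive for $G_\delta$. Hence $\operatorname{val}_\delta(\alpha)\le\varepsilon V(\alpha)$ for all small $\delta$.

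Conversely, choose $\delta_k$ with $\operatorname{val}_{\delta_k}(\alpha)\le2^{-k}$ for $k\ge1$. Theorem 5.1 gives annotations $V^k$ that are inductive for $G_{\delta_k}$ and have $V^k(\alpha)\le2^{-k}$. Each $V^k$ satisfies (T1), and

$$I+K\,V^kP_t\sqsubseteq(K+1)V^k_{s(t)}\qquad\text{for all }K\ge\delta_k^{-1}-1.$$

So $V=\sum_kV^k$ satisfies (T1) and $V(\alpha)\le1$. Given $m$, take $K\ge\max_{k\le m}\delta_k^{-1}$. Sum the displayed inequality over $k\le m$, and use (T1) for $k>m$. This gives $mI+K\,VP_t\sqsubseteq(K+1)V_{s(t)}$. Division by $m$ gives (T2) with $\varepsilon=1/m$. ∎

For a choice-free loop, the quantifiers in (T2) can be replaced by a spectral condition.

**Theorem 7.3.** Consider $\textbf{while }M[\bar q]=1\textbf{ do }S$, where $S$ is a choice-free qrWhile program that is AST on all inputs. Let $P\rho=⟦S⟧_D(M_1\rho M_1^\dagger)$, where $⟦S⟧_D$ is the channel denoted by $S$. The following are equivalent.

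1. The loop is AST on all inputs.
2. There is an operator $V=\sum_j\lambda_j|e_j\rangle\langle e_j|$, with $(e_j)$ an orthonormal basis and $1\le\lambda_j\to\infty$, such that
$$V(P\rho)<V(\rho)\qquad\text{whenever }\rho\ne0\text{ and }V(\rho)<\infty.$$

In finite dimension, the condition $\lambda_j\to\infty$ is void.

*Proof Sketch.* The sublevel sets of $V$ are compact, so non-termination would produce a stationary state, which cannot strictly decrease. Conversely, the terminating Kraus paths resolve the identity into rank-one operators. Slowly growing weights on these give $V$. The full proof is in Appendix D.

## 8 Examples

### 8.1 Classical Schedulers

One would like Theorem 5.2 to hold for classical schedulers too. It does not, and other loop rules cannot repair this.

**Proposition 8.1.** No calculus that identifies choice-free subprograms with the same $wp$ is sound and complete for upper bounds on the reward under classical schedulers. This holds already for one qubit.

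*Proof.* Let $F_Z$ prepare $|+\rangle$ and measure it in the computational basis. Let $F_X$ prepare $|0\rangle$ and measure it in the basis $|\pm\rangle$. Both denote $\rho\mapsto\operatorname{tr}(\rho)I/2$, so they have the same $wp$. On input $|1\rangle$, consider

$$\textbf{while }q=1\textbf{ do }\{\ \textbf{reward}(1);\ F;\ (\textbf{skip}\ \square\ q:=Xq)\ \}.$$

For $F=F_Z$, a classical scheduler restores $|1\rangle$ in every iteration and earns $\infty$. For $F=F_X$, each later guard measures $|+\rangle$ or $|-\rangle$, so every classical scheduler earns $2$. The calculus derives the same bounds for both programs. ∎

### 8.2 One-Sided Quantum Walk with Phase Errors

**Proposition 8.2.** For $n\ge0$ and $B=0$, program (1) has value $(4+2\sqrt2)n$ on input $|n,0\rangle$.

The proof is in Appendix E. The lower bound comes from Theorem 5.2, without constructing a scheduler.

For the error-free walk, with three steps per iteration, [1] finds a diagonal invariant of slope $12+6\sqrt2$ and remarks that this is surprisingly large. Proposition 8.2 explains the constant: $12+6\sqrt2=3(4+2\sqrt2)$ is the exact worst case under phase errors.

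### 8.3 A Dense Domain Is Not Enough

A diagonal operator with dense domain is finite on every basis state. One might therefore try to replace $V(\alpha)<\infty$ in Theorem 6.1 by density of the domain of $V$. This is unsound, even for a classical countdown.

**Proposition 8.3.** Take one location, $\mathcal H=\ell^2(\mathbb N)$, $C=I$ and $P\sigma=\frac12(\sigma+T\sigma T^\dagger)$, where $T|n+1\rangle=|n\rangle$ and $T|0\rangle=0$. The value on $|0\rangle$ is $2$. Nevertheless, there are densely defined $X,V$ that satisfy (L1)–(L3) with $X[|0\rangle]=\infty$.

The proof is in Appendix E.

## 9 Conclusion

The weakest pre-expectation theorem of [1] extends to nondeterministic programs, and operator invariants compute exactly the worst case over quantum schedulers. Almost sure termination has complete operator certificates, and so do lower bounds for choice-free programs.

We treated only schedulers that maximize the reward. Minimizing schedulers and games remain open. Theorem 6.1 establishes an infinite value only through one certificate for each finite $r$, and we do not know a natural complete rule that does so with a single certificate.

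## A Details of Section 3 – Expectations

*Proof of Lemma 3.1.* Put $q(\psi)=v(|\psi\rangle\langle\psi|)$. By linearity of $v$, this function is quadratically homogeneous and satisfies the parallelogram law. Let

$$\bar q(\psi)=\inf\{\liminf_n q(\psi_n):\psi_n\to\psi\}.$$

This is the greatest lsc function below $q$, and it is again quadratically homogeneous.

Given $\psi,\phi$, choose $\psi_n\to\psi$ and $\phi_n\to\phi$ with $q(\psi_n)\to\bar q(\psi)$ and $q(\phi_n)\to\bar q(\phi)$. The parallelogram law for $q$ gives

$$\bar q(\psi+\phi)+\bar q(\psi-\phi)\le2\bar q(\psi)+2\bar q(\phi).$$

Applying this to the pair $\psi+\phi,\ \psi-\phi$ gives the reverse inequality. By (F1), $\bar q$ is an expectation, which we call $v^\flat$.

For $\rho=\sum_j|\psi_j\rangle\langle\psi_j|$, additivity and positivity of $v$ give

$$v^\flat(\rho)\le\sum_jq(\psi_j)\le v(\rho).$$

Any expectation below $v$ has an lsc form below $q$, so it lies below $v^\flat$.

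If $v$ is lsc, then so is $q$, and $\bar q=q$. The partial sums of $\rho$ converge in trace norm, so $v(\rho)\le\sum_jq(\psi_j)=v^\flat(\rho)$. ∎

## B Details of Section 5 – Weakest Pre-Expectations

*Proof of Theorem 5.1.* Write $\alpha\Rightarrow^r\beta$ if some schedule from $\alpha$, possibly empty, has total reward $r$ and ends in a configuration $\ge\beta$. Schedules can be scaled. Two schedules can also be run one after the other on the two summands of a sum. Hence:

- (R1) If $\alpha\Rightarrow^r\beta$, $\alpha'\Rightarrow^{r'}\beta'$ and $c\ge0$, then $\alpha+\alpha'\Rightarrow^{r+r'}\beta+\beta'$ and $c\alpha\Rightarrow^{cr}c\beta$.
- (R2) If $\alpha\Rightarrow^r\beta+\sigma@s(t)$, then $\alpha\Rightarrow^{r+C_t(\sigma)}\beta+P_t\sigma$.

**Step 1: the net price.** With $\inf\emptyset=\infty$, define

$$g(\beta)=\inf\{a(\alpha)-r:\ \alpha\in\mathcal C,\ \alpha\Rightarrow^r\beta\}.$$

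In this infimum $r\le\operatorname{val}(\alpha)\le a(\alpha)<\infty$, so $g\ge0$. The function $g$ is monotone. The empty schedule gives $g\le a$ on $\mathcal C$, and in particular $g(0)=0$. By (R1), $g$ is subadditive and positively homogeneous. By (R2),

$$g(\beta+P_t\sigma)+C_t(\sigma)\le g(\beta+\sigma@s(t)).\tag{3}$$

Thus $\mathcal F=\{g<\infty\}$ is a downward closed convex cone of configurations that contains $\mathcal C$.

A *bundle* is a finite, possibly empty list of pairs $(t_j,\sigma_j)$ with $\sigma_j@s(t_j)\in\mathcal F$. Its input, output and reward are

$$\mu=\sum_j\sigma_j@s(t_j),\qquad\mu'=\sum_jP_{t_j}\sigma_j,\qquad r=\sum_jC_{t_j}(\sigma_j).$$

Applying (3) once for each $j$ gives

$$g(\mu')+r\le g(\mu)<\infty.\tag{4}$$

In particular $\mu'\in\mathcal F$ and $r<\infty$.

**Step 2: a linear invariant.** On the real vector space $E=\mathcal F-\mathcal F$, define

$$p(x)=\inf\{g(\beta)-r:\ \beta\in\mathcal F,\ (\mu,\mu',r)\text{ a bundle},\ x+\mu\le\beta+\mu'\}.$$

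We claim that for $x=\beta_1-\beta_2$ with $\beta_1,\beta_2\in\mathcal F$,

$$-g(\beta_2)\le p(x)\le g(\beta_1).\tag{5}$$

The upper bound follows from $\beta=\beta_1$ and the empty bundle. For the lower bound, $x+\mu\le\beta+\mu'$ implies $\mu\le\beta_2+\beta+\mu'$. By (4),

$$g(\mu)\le g(\beta_2)+g(\beta)+g(\mu)-r.$$

Since $g(\mu)$ is finite, it cancels, and (5) follows.

So $p$ is real-valued with $p(0)=0$. It is sublinear, because bundles can be concatenated and scaled. The algebraic Hahn–Banach theorem gives a linear functional $v:E\to\mathbb R$ with $v\le p$. Applying (5) to $\pm\beta$ gives $0\le v(\beta)\le g(\beta)$ for $\beta\in\mathcal F$.

Suppose $\sigma@s(t)\in\mathcal F$. In the definition of $p$, take $x=P_t\sigma-\sigma@s(t)$, $\beta=0$ and the one-element bundle $(t,\sigma)$. This gives $p(x)\le-C_t(\sigma)$, and hence

$$C_t(\sigma)+v(P_t\sigma)\le v(\sigma@s(t)).\tag{6}$$

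Put $v=\infty$ on configurations outside $\mathcal F$. Since $\mathcal F$ is a downward closed convex cone, $v$ is now linear and monotone on all configurations. Moreover, (6) holds for all $t$ and $\sigma$.

**Step 3: an operator invariant.** Let $v_\ell(\sigma)=v(\sigma@\ell)$ and $V_\ell=v_\ell^\flat$. Every finite partial sum of $V(\beta)=\sum_\ell V_\ell(\beta_\ell)$ is at most $v(\beta)$. So $V\le v$, and in particular $V\le g\le a$ on $\mathcal C$.

By (6), the functional $C_t+VP_t$ lies below $v_{s(t)}$. It is an expectation, and $V_{s(t)}$ is the greatest expectation below $v_{s(t)}$. Therefore $C_t+VP_t\sqsubseteq V_{s(t)}$, so $V$ is inductive. ∎

**Lemma B.1.** $A\in WP⟦S⟧(B)$ if and only if the system of $S$ and $B$ has an inductive annotation with $V_{\mathrm{in}}\sqsubseteq A$.

*Proof.* The exit of $G(S,\ell,\ell')$ is the source of none of its transitions. So lowering the label at the exit preserves inductiveness. The final transition only requires $V_{\mathrm{out}}\sqsupseteq B$. It therefore suffices to consider inductive annotations of $G(S,\ell,\ell')$ with $V_{\ell'}=B$.

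By structural induction, all sets in Table 1 are upward closed. Given an inductive annotation, a second structural induction gives $V_\ell\in WP⟦S⟧(V_{\ell'})$. The labels at the fresh locations are the witnesses $A'$ and $A_m$, and $J=V_\ell$ for a loop.

Conversely, let $A\in WP⟦S⟧(B)$. By induction, take annotations of the immediate subprograms for the witnesses in Table 1.

- For an atom, a measurement or a choice, label $\ell$ by $A$.
- For a loop, label $\ell$ by $J$, which is the exit label of the body.
- For a sequence, label the middle location by the entry label of $S_2$. This lies below the exit label $A'$ of $S_1$.

In each case the result is inductive and has $V_\ell\sqsubseteq A$. ∎

## C Details of Section 6 – Lower Bounds

*Proof of Theorem 6.1.* Put $c_n=C(P^n\alpha)$. By Lemma 4.2, $\operatorname{val}(\alpha)=\sum_nc_n$.

**Soundness.** We may assume $\sum_nc_n<\infty$. Put $x_n=X(P^n\alpha)$ and $v_n=V(P^n\alpha)$. By (L2), the sequence $v_n+\sum_{k\ge n}c_k$ is non-increasing, and its first term is finite. So $v_n$ converges to a finite limit $v_\infty$. By (L3),

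$$x_n\le\varepsilon v_n+K(v_n-v_{n+1}+c_n).$$

Hence $\limsup_n x_n\le\varepsilon v_\infty$ for every $\varepsilon$, and $x_n\to0$. Iterating (L1) gives $r\le x_0\le\sum_{k<n}c_k+x_n$. Now let $n\to\infty$.

**Completeness for a finite value.** Take $g_n$ from (F3), and put $g_{-1}=0$. Let

$$X=\sum_nCP^n,\qquad V=\sum_ng_nCP^n.$$

Then $X=\operatorname{val}$, $V(\alpha)<\infty$, and (L1) holds with equality. Also $VP=\sum_ng_{n-1}CP^n\sqsubseteq V$, which gives (L2). Comparing the coefficients of $CP^n$, condition (L3) follows from

$$1\le\varepsilon g_n+K(g_n-g_{n-1})\qquad\text{for all }n.$$

The first term suffices for all but finitely many $n$. Since $g_n>g_{n-1}$, a large $K$ covers the rest.

**Completeness for an infinite value.** By (F2) and monotone convergence, there are integers $m,N\ge1$ with the following property. For the annotation $C'_\ell=\min(C_\ell,m)$, the sum $X=\sum_{n<N}C'P^n$ satisfies $X(\alpha)\ge r$. This $X$ satisfies (L1). Put

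$$Y=\sum_{n<N}\Big(1-\frac{n+1}{N}\Big)C'P^n,\qquad V=mN\,I-Y.$$

All these operators are uniformly bounded, and $V\sqsupseteq0$. Telescoping gives $Y-YP=C'-X/N$. Since $IP\sqsubseteq I$, we get $V-VP\sqsupseteq X/N-C'$. Thus

$$X+N\,VP\sqsubseteq NV+NC,$$

which implies (L2) and (L3). ∎

## D Details of Section 7 – Almost Sure Termination

*Proof of Theorem 7.3.* The body preserves the trace. So the loop is AST on $\rho$ if and only if $\operatorname{tr}P^n\rho\to0$.

**(2) ⇒ (1).** Let $c=V(\rho)<\infty$. The convex set $\mathcal K=\{\sigma\in\mathcal T_+:V(\sigma)\le c\}$ contains all $P^n\rho$. It is closed because $V$ is lsc. Let $\Pi_k$ be the projection onto the span of $e_1,\dots,e_k$. For $\sigma\in\mathcal K$, the Cauchy–Schwarz inequality gives

$$\|\sigma-\Pi_k\sigma\Pi_k\|_1\le2\sqrt{\operatorname{tr}\sigma\cdot\operatorname{tr}\big(\sigma(I-\Pi_k)\big)}\le\frac{2c}{\sqrt{\inf_{j>k}\lambda_j}}.$$

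So $\mathcal K$ is totally bounded, and therefore compact.

The averages $\frac1N\sum_{n<N}P^n\rho$ thus have a limit point $\sigma\in\mathcal K$. It satisfies $P\sigma=\sigma$ and $\operatorname{tr}\sigma=\lim_n\operatorname{tr}P^n\rho$. Strict decrease forces $\sigma=0$. The states with $V(\rho)<\infty$ are dense and the maps $P^n$ are contractions, so $\operatorname{tr}P^n\rho\to0$ for all $\rho$.

**(1) ⇒ (2).** Take a Kraus representation $P\rho=\sum_{i\ge1}E_i\rho E_i^\dagger$ and an orthonormal basis $(f_j)_{j\ge1}$. Put $\Delta=I-\sum_iE_i^\dagger E_i$. For each word $u=(i_1,\dots,i_n,j)$ with $n\ge0$, define

$$\phi_u=E_{i_1}^\dagger\cdots E_{i_n}^\dagger\Delta^{1/2}f_j,\qquad w_u(\rho)=\langle\phi_u|\rho|\phi_u\rangle,\qquad h(u)=i_1+\dots+i_n+j.$$

Only finitely many words have a given height $h(u)$. For fixed $n$, the numbers $w_u(\rho)$ sum to $\operatorname{tr}P^n\rho-\operatorname{tr}P^{n+1}\rho$. So AST gives

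$$\sum_uw_u(\rho)=\operatorname{tr}\rho.\tag{7}$$

Let $\rho_0=\sum_j2^{-j}|f_j\rangle\langle f_j|$. Apply (F3) to $c_m=\sum_{h(u)=m}w_u(\rho_0)$, and define the expectation

$$V=\sum_ug_{h(u)}|\phi_u\rangle\langle\phi_u|.$$

Then $V(\rho_0)<\infty$, so every $f_j$ lies in the form domain, and $V$ is densely defined. By (7), $V\sqsupseteq I$.

Again by (7), $V[\psi]\ge g_m\|\psi\|^2$ whenever $\psi$ is orthogonal to the finitely many $\phi_u$ with $h(u)<m$. So the spectral subspace of $V$ for $[0,g_m)$ is finite-dimensional. Since $g_m\to\infty$, the operator $V$ has the stated form.

Finally, $E_i^\dagger\phi_u=\phi_{iu}$, where $iu$ is $u$ with $i$ prepended. Hence

$$V(P\rho)=\sum_{i,u}g_{h(u)}\,w_{iu}(\rho).$$

Compare this with $V(\rho)$. The coefficient of $w_{iu}(\rho)$ has dropped from $g_{h(iu)}$ to $g_{h(u)}$, and the coefficient of each one-letter word has dropped to $0$. For $\rho\ne0$, some $w_u(\rho)$ is positive by (7). So $V(P\rho)<V(\rho)$ whenever the right side is finite. ∎

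## E Details of Section 8 – Examples

*Proof of Proposition 8.2.* Put $U=\mathrm{Sh}\,(I\otimes H)$ and $\kappa=2+\sqrt2$. Let $M_1$ be the projection onto $q\ne0$, and let $Z$ act on the coin. We have

$$U\big(x|k,0\rangle+y|k,1\rangle\big)=\tfrac{x+y}{\sqrt2}|k-1,0\rangle+\tfrac{x-y}{\sqrt2}|k,1\rangle.$$

By Table 1 and Theorem 5.2, the value is the minimum of $J[|n,0\rangle]$ over all expectations $J,A_0,A_1,A_2$ with

$$J\sqsupseteq M_1(I+A_0)M_1,\qquad A_0\sqsupseteq A_1,\ ZA_1Z,\qquad A_1\sqsupseteq A_2,\ ZA_2Z,\qquad A_2\sqsupseteq U^\dagger JU.$$

**Upper bound.** We adapt the invariant of [1]. Let $A_0=A_1=A_2=A$ be diagonal. Its entries are $2k\kappa-1$ at $|k,0\rangle$ and $(2k-1)\kappa-1$ at $|k,1\rangle$ for $k\ge1$, and $\infty$ for $k\le0$. Put $J=M_1(I+A)M_1$.

Only $A\sqsupseteq U^\dagger JU$ needs checking. Both sides are block diagonal in $k$. In each block $k\ge1$, the inequality reads

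$$\kappa\big(|0\rangle\langle0|+|+\rangle\langle+|\big)\sqsupseteq I.$$

This holds because the least eigenvalue of the sum in brackets is $1-1/\sqrt2=1/\kappa$. So the value is at most $J[|n,0\rangle]=2\kappa n$.

**Lower bound.** Take any solution, and put $\bar A=\frac12(A_1+ZA_1Z)$. Then $A_2\sqsubseteq\bar A\sqsubseteq A_0$. Hence $J'=M_1(I+\bar A)M_1$ satisfies

$$J'\sqsubseteq J,\qquad ZJ'Z=J',\qquad J'\sqsupseteq M_1(I+U^\dagger J'U)M_1.$$

By $Z$-invariance and the parallelogram law, $J'[\psi_0+\psi_1]=J'[\psi_0]+J'[\psi_1]$ whenever $\psi_i$ has coin value $i$. Put $a_k=J'[|k,0\rangle]$ and $b_k=J'[|k,1\rangle]$. For $k\ge1$ and real $x,y$, we get

$$a_kx^2+b_ky^2\ge x^2+y^2+\tfrac12a_{k-1}(x+y)^2+\tfrac12b_k(x-y)^2.$$

If $a_k<\infty$, the choice $(x,y)=(1,0)$ shows $b_k<\infty$. For $(x,y)=(1,-1-\sqrt2)$ the terms with $b_k$ then cancel, leaving $a_k\ge a_{k-1}+2\kappa$. This inequality is trivial if $a_k=\infty$. Hence $J[|n,0\rangle]\ge a_n\ge2\kappa n$. ∎

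*Proof of Proposition 8.3.* All operators $IP^n$ are diagonal, and the countdown spends two steps on average at each level. So Lemma 4.2 gives

$$\operatorname{val}=W:=\sum_n2(n+1)|n\rangle\langle n|.$$

Following Horowitz [24], consider on the unit disc the function

$$F(z)=\prod_{k\ge0}\big(1-2z^{8^k}\big)=\sum_nF_nz^n.$$

Here $F_0=1$, and the coefficients with $8^k\le n<8^{k+1}$ have square sum $4\cdot5^k$. Hence $\sum_n|F_n|^2/(n+1)<\infty$. So the functional $\Lambda(\psi)=\sum_nF_n\psi_n$ is continuous in the norm $W[\cdot]^{1/2}$.

For each zero $z$ of $F$, put $\xi_z=\sum_nz^n|n\rangle$. Let $\mathcal M$ be the closed span of these vectors in the norm $W[\cdot]^{1/2}$. It has three properties.

- $T\mathcal M\subseteq\mathcal M$, since $T\xi_z=z\xi_z$ and $T$ is a contraction in this norm.
- $|0\rangle\notin\mathcal M$, since $\Lambda$ vanishes on $\mathcal M$ and $\Lambda(|0\rangle)=1$.
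- The $\xi_z$ span a dense subspace of $\ell^2(\mathbb N)$. Indeed, the zeros of $F$ satisfy $\sum_z(1-|z|)=\sum_k8^k(1-2^{-8^{-k}})=\infty$. This sum is finite for the zeros of any nonzero power series with square-summable coefficients [25, Ch. 2]. So no nonzero vector is orthogonal to all $\xi_z$.

Let $X$ equal $W$ on $\mathcal M$ and $\infty$ elsewhere. This is a closed, densely defined form with $X[|0\rangle]=\infty$. It satisfies $X=C+XP$: on $\mathcal M$ this is the equation for $W$, and outside $\mathcal M$ both sides are infinite. So (L1) holds.

Put $V=\sum_nXP^n$. Then $X+VP=V$, which gives (L2) and (L3). Since $P$ multiplies $|\xi_z\rangle\langle\xi_z|$ by $(1+|z|^2)/2<1$, each $V[\xi_z]$ is finite. So $V$ is densely defined. ∎
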